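\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\title{On homotopy $K$-theory of affine bundles and crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Aone}{\mathbb A^1}
\newcommand{\Ga}{\mathbb G_a}
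\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}

\begin{document}
\maketitle

\begin{abstract}
We prove that in characteristic zero, every $\Aone$-invariant localizing invariant, such as Weibel's homotopy $K$-theory, is invariant under vector bundle torsors over perfect stacks with arbitrary stabilizers and singularities. It is also invariant under crossed products by finite-dimensional Lie algebras acting on arbitrary algebras, which is an algebraic form of Connes' Thom isomorphism. For a derivation of an arbitrary ring, we show that the failure of invariance is torsion, and vanishes at the invertible primes.
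\end{abstract}

\section*{Introduction}
Homotopy invariance has two meanings in algebraic geometry. The weak one asks that a cohomology theory invert the projections $X\times\Aone\to X$. The strong one asks that it invert all affine bundles, that is, all torsors under vector bundles. The strong form is what one uses in Jouanolou's trick, or to replace an algebraic group by a Levi subgroup. On schemes, Zariski descent reduces it to the weak form. On stacks it does not: the torsor $\operatorname{Spec}\Q\to B\Ga$ is not split by any representable \'etale cover.

This is a difficulty for the homotopy $K$-theory of stacks. Weibel's formula \cite{Wei}
$$\KH(\cX)=|K(\cX\times\Delta^\bullet)|$$
gives a theory which is invariant under vector bundles, as Krishna and Ravi show for quotient stacks \cite{KR}. Hoyois \cite{Hoy} and Hoyois--Krishna \cite{HK} need invariance under torsors, and build it into their definitions. They recover Weibel's formula under restrictions on the stabilizers, e.g.\ for quotients by finite or diagonalizable groups. This leaves open whether Weibel's formula is strongly homotopy invariant in general.

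The same question arises for rings, where the twisted affine lines are the differential polynomial rings $R[t;\delta]$, with $tr-rt=\delta(r)$ for a derivation $\delta$. Quillen proved that $K(R)\simeq K(R[t;\delta])$ when $R$ is regular noetherian \cite[\S 6, Theorem 7]{Qui}. In operator algebras, Connes' Thom isomorphism \cite{Con} computes the $K$-theory of the crossed product by a flow with no hypothesis on the algebra, so one may hope that $\KH(R)\simeq\KH(R[t;\delta])$ with no hypothesis on $R$.

In this paper we answer both questions in characteristic zero. The answers hold for all \emph{homotopy invariants}, by which we mean $\Aone$-invariant localizing invariants. For stacks, we prove:

\begin{thmx}\label{thm:stacks}
Let $\cX$ be a perfect stack over $\Q$, and $T\to\cX$ a torsor under a vector bundle. For every homotopy invariant $E$ of $\Perf(\cX)$-linear $\infty$-categories, pullback is an equivalence $E(\cX)\simeq E(T)$. In particular,
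$$\KH(\cX)\simeq\KH(T)\qquad\text{and}\qquad K(\cX)/n\simeq K(T)/n\quad\text{for all } n\geq1.$$
\end{thmx}

It follows that homotopy invariants do not see unipotent radicals. In fact, the whole $\infty$-category of $\Aone$-invariant localizing motives over $BG$ depends only on the reductive quotient of $G$ (Corollary \ref{cor:motives}).

Our second main result concerns rings. If a Lie algebra $\fg$ acts on $R$ by derivations, we write $R\rtimes\fg$ for the crossed product: this is $R\otimes U(\fg)$, with the relations $xr-rx=x(r)$. When $\fg$ has dimension one, it is $R[t;\delta]$.

\begin{thmx}\label{thm:rings}\leavevmode
\begin{enumerate}
\item Let $k$ be a field of characteristic zero, and let a finite-dimensional Lie algebra $\fg$ over $k$ act by $k$-linear derivations on an associative $k$-algebra $R$. For every homotopy invariant $E$ of $k$-linear $\infty$-categories, the inclusion of $R$ induces an equivalence
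$$E(R)\simeq E(R\rtimes\fg).$$
\item Let $\delta$ be a derivation of any associative ring $R$. The homotopy groups of the cofiber of $\KH(R)\to\KH(R[t;\delta])$ are torsion, and they have no $p$-torsion if $p$ is invertible in $R$. In particular, for $n$ invertible in $R$,
$$K(R)/n\simeq K(R[t;\delta])/n.$$
\end{enumerate}
\end{thmx}

The torsion in (2) does occur (Example \ref{ex:charp}), so (1) is false in positive characteristic.

The classical approach to such statements is to compactify the affine line and to apply d\'evissage at infinity. D\'evissage requires regularity, and one cannot simply discard nilpotents instead: Efimov has shown that over $\Q[x]$, homotopy invariants need not be truncating \cite{Efi}. We never compute the contribution at infinity. We only observe that $\cO(1)$ has powers $\cO(\lambda)$ on the formal neighbourhood of infinity, for a \emph{variable} $\lambda$. This homotopy is enough to produce a left inverse to pullback, for every homotopy invariant. We then apply that fact to a second homotopy invariant, namely the cofiber of pullback.

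\subsection*{Outline}
In Section \ref{sec:powers} we construct the left inverse for the universal affine line. In Section \ref{sec:torsors} we show that it is an inverse, and deduce Theorem \ref{thm:stacks} and its consequences. Section \ref{sec:derivations} contains the proof of Theorem \ref{thm:rings}. Appendix \ref{app:descent} records the form of Zariski descent that is needed for non-solvable Lie algebras.

\subsection*{Relation to other work}
For the $K$-theory of equivariant coherent sheaves, and hence for regular quotient stacks, invariance under torsors is due to Thomason \cite{Tho}. For $\delta=0$, the last assertion of Theorem \ref{thm:rings} is Weibel's \cite{Wei}. Corti\~nas and Thom \cite{CT} treat crossed products by $\Z$ in homotopy $K$-theory. For locally convex algebras, where smooth homotopies are available, Cuntz computed the bivariant $K$-theory of the Weyl algebra \cite{Cun}, and Elliott--Natsume--Nest proved a Thom isomorphism in periodic cyclic cohomology \cite{ENN}.

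Several of our ideas have analytic ancestors. The sequence of Lemma \ref{lm:karoubi} plays the role of the Wiener--Hopf extension in Rieffel's proof of Connes' theorem \cite{Rie}. Promoting a left inverse which exists for all coefficients to an inverse goes back to Atiyah's proof of Bott periodicity \cite{Ati}. Formal powers $t^\lambda$ are familiar from pseudodifferential symbols, see e.g.\ \cite{KZ}.

\subsection*{Conventions}
We use the language of $\infty$-categories \cite{HA}.
\begin{itemize}
\item $\Cat^{\mathrm{perf}}$ is the $\infty$-category of small idempotent-complete stable $\infty$-categories. A null-sequence $\cC'\to\cC\to\cC''$ is a \emph{Karoubi sequence} if the first functor is fully faithful and $\cC/\cC'\to\cC''$ is an idempotent completion.
\item A commutative algebra $\cV$ in $\Cat^{\mathrm{perf}}$ is \emph{rigid} if all its objects are dualizable, and $\Cat_\cV$ denotes its $\infty$-category of modules. For an algebra $B$ in $\Ind(\cV)$, we let $\cV_B\in\Cat_\cV$ denote the compact right $B$-modules in $\Ind(\cV)$. All our $\cV$'s are $\Z$-linear, and $\cC[\lambda]=\cC\otimes_\Z\Perf(\Z[\lambda])$.
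\item A \emph{localizing invariant} on $\Cat_\cV$ is a functor $E$ to a stable $\infty$-category which sends $0$ to $0$ and Karoubi sequences to cofiber sequences \cite{BGT,HSS}. It is \emph{finitary} if it preserves filtered colimits, and a \emph{homotopy invariant} if it inverts all the functors $\cC\to\cC[\lambda]$. We use additivity freely: a cofiber sequence $f'\to f\to f''$ of $\cV$-linear functors gives $E(f)\simeq E(f')+E(f'')$.
\item For $\cV$ rigid, $\cC\otimes_\cV-$ preserves Karoubi sequences \cite[\S5]{HSS}\footnote{After applying $\Ind$, a Karoubi sequence is split by colimit-preserving right adjoints. These are linear by rigidity, so the splitting survives tensoring.}. Hence if $E$ is a (finitary) homotopy invariant, so is $E(\cC\otimes_\cV-)$.
\item $K$ is nonconnective $K$-theory. $\KH$ is a finitary homotopy invariant. So is $K/n$ on $\Z[1/n]$-linear $\infty$-categories, by Tabuada's extension \cite{Tab} of Weibel's theorem; there we thus have $K/n\simeq\KH/n$.
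\item A \emph{perfect stack} is a quasi-compact quasi-separated algebraic stack $\cX$ such that $\Dqc(\cX)$ is compactly generated and $\cO_\cX$ is compact. Then $\Dqc(\cX)=\Ind(\Perf(\cX))$, and any stack which is schematic over $\cX$ with a relatively ample line bundle is again perfect \cite[\S3.2]{HK}. We abbreviate $E(\Perf(-))$ to $E(-)$.
\end{itemize}

\tableofcontents

\section{Powers of $\cO(1)$ at infinity}\label{sec:powers}
In this section we study the universal twisted affine line. Fix a commutative ring $k$ and let $A=k[t]$. Let $H$ be either the group scheme $\Aff$ of automorphisms $t\mapsto at+b$ of $A$, or its subgroup $\Ga$ defined by $a=1$. Since $BH$ need not be perfect outside of characteristic zero, we work with the following substitute for $\Perf(BH)$.

\begin{cons}\label{cons:base}
Let $\Rep(H)$ be the category of representations of $H$ on finitely generated projective $k$-modules. Consider the additive presheaves of spectra on $\Rep(H)$, with Day convolution, and kill the total cofibers of the short exact sequences. These are compact and generate a tensor ideal. The quotient is therefore $\Ind(\cV)$ for a rigid $\cV$, which is generated by the image of $\Rep(H)$.

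By construction, an additive monoidal functor from $\Rep(H)$ to a presentably monoidal stable $\infty$-category extends to a colimit-preserving monoidal functor on $\Ind(\cV)$ as soon as it sends short exact sequences to cofiber sequences. The same holds for symmetric monoidal functors.
\end{cons}

The objects of $\Rep(H)$ are finitely presented among all representations. Thus the representations which are filtered unions of such objects map to $\Ind(\cV)$ by a symmetric monoidal functor, which we omit from the notation. In particular $A$ is a commutative algebra in $\Ind(\cV)$. A filtered union of short exact sequences in $\Rep(H)$ gives a cofiber sequence. Every exact sequence below is of this kind, as one sees by filtering by degree.

Let $S$ be the set of positive integers none of whose prime factors is invertible in $k$. The aim of this section is the following injectivity statement.

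\begin{prop}\label{prop:inj}
Let $E$ be a homotopy invariant on $\Cat_\cV$.
\begin{enumerate}
\item If $k$ is a $\Q$-algebra, then $E(\cV)\to E(\cV_A)$ has a left inverse.
\item If $H=\Ga$ and $E$ is finitary with values in spectra, then every element of the kernel of $\pi_*E(\cV)\to\pi_*E(\cV_A)$ is killed by an element of $S$.
\end{enumerate}
\end{prop}

To prove it we compactify the line. We describe the compactification by its Kronecker algebra, which makes sense in $\cV$ for any $k$.

\begin{nota}
Let $F_n\subset A$ be the polynomials of degree $\leq n$, with $F_{-1}=0$, and let $L=F_1/F_0$. Thus $F_n/F_{n-1}\cong L^{\otimes n}$, and $L$ is trivial if $H=\Ga$. Let $\Lambda$ be the triangular algebra in $\Rep(H)$ with orthogonal idempotents $e_0,e_1$ and
$$e_0\Lambda e_0=e_1\Lambda e_1=k,\qquad e_1\Lambda e_0=F_1,\qquad e_0\Lambda e_1=0.$$
A left $\Lambda$-module is a pair $(N_0,N_1)$ with a map $F_1\otimes N_0\to N_1$. A right module is a pair $(X_0,X_1)$ with a map $X_1\otimes F_1\to X_0$.

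The invariant element $1\in F_1$ defines a map $e_0\Lambda\to e_1\Lambda$. Its cofiber $Z$ plays the role of the point at infinity. For a left module $N$ we have
\begin{equation}\label{eq:Z}
Z\otimes_\Lambda N\simeq\cofib(N_0\xrightarrow{\,1\,}N_1).
\end{equation}
Put $\cP=\cV_\Lambda$, and let $i\colon\cT\to\cP$ be the inclusion of the thick subcategory generated by the objects $V\otimes Z$, for $V\in\cV$.

Multiplication of polynomials makes $P_n=(F_{n-1},F_n)$ a left $\Lambda$-module for $n\geq0$, and makes $P_\infty=(A,A)$ a $(\Lambda,A)$-bimodule. We obtain $\cV$-linear functors
$$u=-\otimes e_0\Lambda\colon\cV\to\cP,\qquad p_n=-\otimes_\Lambda P_n\colon\cP\to\cV,\qquad j=-\otimes_\Lambda P_\infty\colon\cP\to\cV_A.$$
They satisfy $p_0u\simeq0$ and $p_1u\simeq\id$, and $ju$ is extension of scalars to $A$.
\end{nota}

\begin{lm}\label{lm:karoubi}
The sequence $\cT\xrightarrow{i}\cP\xrightarrow{j}\cV_A$ is a Karoubi sequence.
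\end{lm}
\begin{proof}
By \eqref{eq:Z}, $j$ kills $\cT$. Its image contains the generators $V\otimes A$, so it suffices to show that $\cP/\cT\to\cV_A$ is fully faithful.

Let $j^R$ be the right adjoint of $\Ind(j)$. It takes values in the right orthogonal of $\cT$. Consider the right modules $P'_n=(F_n,F_{n-1})$, so that $P'_0=e_0\Lambda$ and $P'_1=e_1\Lambda$. For $x=V\otimes e_0\Lambda$, the unit $x\to j^Rjx$ is the map
$$V\otimes P'_0\to V\otimes(A,A)=\colim_n V\otimes P'_n.$$
Since $P'_{n+1}/P'_n\cong L^{\otimes n}\otimes Z$, its cofiber lies in $\Ind(\cT)$. Thus $j^Rjx$ is the localization of $x$ away from $\cT$, and for all $y\in\cP$,
$$\map_{\cP/\cT}(y,x)\simeq\map(y,j^Rjx)\simeq\map(jy,jx).$$
These objects $x$ generate $\cP/\cT$ as a thick subcategory, because $e_0\Lambda\simeq e_1\Lambda$ there.
\end{proof}

We now interpolate between the functors $p_ni$. Let $\mathrm{Int}\subset\Q[\lambda]$ be the ring of integer-valued polynomials, which is free over $\Z$ on the binomial coefficients $\binom{\lambda}{m}$. Put $I=k\otimes\mathrm{Int}$, with the trivial action of $H$. For each integer $n$ there is an evaluation $\ev_n\colon I\to k$. If $k$ is a $\Q$-algebra, then $I=k[\lambda]$.

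\begin{lm}\label{lm:powers}
There is a $\cV$-linear functor $w\colon\cT\to\cV_I$ such that, for every $n\geq0$,
$$\ev_n\circ w\simeq L^{\otimes-n}\otimes p_ni$$
as $\cV$-linear functors $\cT\to\cV$.
\end{lm}
\begin{proof}
For a commutative $I$-algebra $B$ and $c\in1+t^{-1}B[[t^{-1}]]$, put $c^\lambda=\sum_m\binom{\lambda}{m}(c-1)^m$. This operation is multiplicative in $c$ and commutes with the substitutions $t\mapsto at+b$. Indeed, these are universal identities over $\mathrm{Int}$, which may be checked over $\Q[\lambda]$.

For a point $h\colon t\mapsto at+b$ of $H$, let $c_h=h(t)/at=1+ba^{-1}t^{-1}$. Then $c_{hh'}=c_h\,h(c_{h'})$, so that
$$h*f=c_h^\lambda\,h(f)$$
defines an action on Laurent series in $t^{-1}$. It descends to the quotients
$$W_0=I((t^{-1}))/t^{-1}I[[t^{-1}]],\qquad W_1=I((t^{-1}))/I[[t^{-1}]].$$
Explicitly, $W_0$ is free over $I$ on the classes $w_r$ of $t^r$ for $r\geq0$, we have $W_1=W_0/Iw_0$, and
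\begin{equation}\label{eq:action}
h*w_r=\sum_{s=0}^r\binom{\lambda+r}{s}a^{r-s}b^s\,w_{r-s}.
\end{equation}
One should read $w_r$ as $t^{\lambda+r}$. By \eqref{eq:action}, the elements $\binom{\lambda}{m}w_r$ with $m+r\leq d$ span a subrepresentation for each $d$. Hence $W_0$ and $W_1$ define objects of $\Ind(\cV)$. Multiplication $F_1\otimes W_0\to W_1$ is well defined, equivariant and $I$-linear, so $W=(W_0,W_1)$ is a $(\Lambda,I)$-bimodule.

Multiplication by $1\in F_1$ is the projection $W_0\to W_1$, whose kernel is $Iw_0\cong I$. By \eqref{eq:Z}, $Z\otimes_\Lambda W\simeq\Sigma I$, which is a compact $I$-module. We may therefore define
$$w=\Omega(-\otimes_\Lambda W)\colon\cT\to\cV_I.$$

The $I$-modules $W_0$ and $W_1$ have exhaustive filtrations with graded pieces $L^{\otimes r}\otimes I$. Their base change along $\ev_n$ in $\Ind(\cV)$ is thus the ordinary one. Setting $\lambda=n$ in \eqref{eq:action}, we see that $w_r\mapsto t^{n+r}$ gives an isomorphism of left $\Lambda$-modules
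$$W\otimes_{I,\ev_n}k\cong L^{\otimes-n}\otimes(P_\infty/P_n).$$
Finally, $-\otimes_\Lambda P_\infty$ vanishes on $\cT$, so that $\Omega(-\otimes_\Lambda P_\infty/P_n)\simeq p_n$ there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inj}]
Consider the map
$$q=E(L^{\otimes-1}\otimes p_1)-E(p_0)\colon E(\cP)\to E(\cV).$$
The composite $q\circ E(u)\simeq E(L^{\otimes-1}\otimes-)$ is an automorphism of $E(\cV)$.

(1) Here $\cV_I=\cV[\lambda]$. The maps $E(\ev_0)$ and $E(\ev_1)$ are homotopic, since both are left inverse to the equivalence $E(\cV)\to E(\cV[\lambda])$. Lemma \ref{lm:powers} then gives $q\circ E(i)\simeq0$. By Lemma \ref{lm:karoubi}, $q\simeq\rho\circ E(j)$ for some $\rho\colon E(\cV_A)\to E(\cV)$. Thus $\rho\circ E(ju)$ is an automorphism.

(2) Here $L$ is trivial, so $q\circ E(u)\simeq\id$. The quotients $P_{n+1}/P_n$ are all isomorphic, so additivity gives
\begin{equation}\label{eq:linear}
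E(p_N)-E(p_0)\simeq Nq\qquad\text{for all }N\geq0.
\end{equation}
Let $x$ be in the kernel. By Lemma \ref{lm:karoubi} we have $u_*x=i_*y$ for some $y\in\pi_*E(\cT)$, and then $x=q_*i_*y$.

Let $k_0\subset\Q$ be obtained from $\Z$ by inverting the primes which are invertible in $k$. Let $J_m\subset\Q[\lambda]$ be the $k_0$-subalgebra generated by the $\binom{\lambda}{r}$ with $r\leq m$, and put $I_m=k\otimes_{k_0}J_m$. Then $I=\colim_m I_m$. As $E$ is finitary, $w_*y$ is the image of some $z\in\pi_*E(\cV_{I_m})$.

Let $N$ be the largest divisor of $m!$ which lies in $S$. For $1\leq r\leq m$ we have
$$\binom{N\mu}{r}=\frac{N}{r!}\,\mu\prod_{0<s<r}(N\mu-s)\in k_0[\mu].$$
Hence $\lambda\mapsto N\mu$ defines a ring map $I_m\to k[\mu]$, which is a homotopy from $\ev_0$ to $\ev_N$. It follows that $(\ev_0)_*z=(\ev_N)_*z$. By Lemma \ref{lm:powers} this says that $(p_0)_*i_*y=(p_N)_*i_*y$, and \eqref{eq:linear} gives $Nx=0$.
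\end{proof}

\section{Affine bundles over stacks}\label{sec:torsors}
In this section we prove Theorem \ref{thm:stacks}. We first improve Proposition \ref{prop:inj} from injectivity to bijectivity, using the fact that a torsor becomes trivial over itself. We keep the notation of the previous section.

\begin{thm}\label{thm:universal}
Let $E$ be a homotopy invariant on $\Cat_\cV$, let $\cC\in\Cat_\cV$, and consider the map $E(\cC)\to E(\cC\otimes_\cV\cV_A)$.
\begin{enumerate}
\item If $k$ is a $\Q$-algebra, this map is an equivalence.
\item If $H=\Ga$ and $E$ is finitary with values in spectra, then every element in the homotopy groups of its cofiber is killed by an element of $S$.
\end{enumerate}
\end{thm}
\begin{proof}
Replacing $E$ by $E(\cC\otimes_\cV-)$, we may assume that $\cC=\cV$. The functor
$$E'(\cD)=\cofib\big(E(\cD)\to E(\cD\otimes_\cV\cV_A)\big)$$
is a homotopy invariant on $\Cat_\cV$, and it is finitary if $E$ is.

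We claim that $E'(\cV_A)=0$. We have $\cV_A\otimes_\cV\cV_A\simeq\cV_{A\otimes A}$. As an algebra over its first factor, $A\otimes A$ is the polynomial ring $A[z]$ on $z=1\otimes t-t\otimes1$, and $H$ acts by $z\mapsto az$. Thus the map of $A$-algebras
$$A[z]\to A[z][\lambda],\qquad z\mapsto\lambda z$$
is $H$-equivariant. It is a homotopy from the composite $A[z]\to A\to A[z]$ to the identity. So $E(\cV_A)\to E(\cV_{A[z]})$ is an equivalence, as claimed.

Now apply Proposition \ref{prop:inj} to $E'$. In case (1), $E'(\cV)$ is a retract of $E'(\cV_A)=0$. In case (2), the kernel in that proposition is all of $\pi_*E'(\cV)$.
\end{proof}

\begin{rmk}
Even if one only cares about $\KH$, it matters that Proposition \ref{prop:inj} holds for all invariants of $\cV$-linear $\infty$-categories: the definition of $E'$ uses the $\cV$-linear structure.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:stacks}]
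Let $V$ be the vector bundle. Decomposing $\cX$, we may assume that it has constant rank.

Suppose first that the rank is one, and take $k=\Q$ and $H=\Aff$. The torsor is pulled back from $[\Aone/\Aff]\to B\Aff$ along a map $\cX\to B\Aff$. Pullback of representations gives a symmetric monoidal functor $\cV\to\Perf(\cX)$, by Construction \ref{cons:base}, and $T$ is the relative spectrum of the image of $A$. Hence $\Dqc(T)$ is the $\infty$-category of $A$-modules in $\Dqc(\cX)$. Since $\cX$ and $T$ are perfect, passing to compact objects gives
$$\Perf(T)\simeq\Perf(\cX)\otimes_\cV\cV_A.$$
We conclude by applying Theorem \ref{thm:universal}(1) to the homotopy invariant $E(\Perf(\cX)\otimes_\cV-)$.

In general, let $f\colon\cY\to\cX$ be the bundle of complete flags in $V$, with universal flag $0=V_0\subset\dots\subset V_r=f^*V$. Let $T'=T\times_\cX\cY$. Then $T'\to\cY$ is the composite of the maps $T'/V_s\to T'/V_{s+1}$, each of which is a torsor under a line bundle over a perfect stack. Restricting scalars, $E$ defines a homotopy invariant over each of these stacks. The rank one case therefore gives $E(\cY)\simeq E(T')$.

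The functor $f_*$ is $\Perf(\cX)$-linear, preserves perfect complexes, commutes with flat base change, and satisfies $f_*f^*\simeq\id$. So $E(\cX)\to E(T)$ is a retract of $E(\cY)\to E(T')$, and is an equivalence as well.
\end{proof}

In particular, imposing strong homotopy invariance on $K$-theory gives nothing more than Weibel's construction:

\begin{cor}
Among presheaves of spectra on perfect $\Q$-stacks which receive a map from $K$ and invert all vector bundle torsors, $\cX\mapsto|K(\cX\times\Delta^\bullet)|$ is initial.
\end{cor}
\begin{proof}
It is initial among those which invert the projections $\cX\times\Aone\to\cX$, and it inverts all vector bundle torsors by Theorem \ref{thm:stacks}.
\end{proof}

For the rest of the section, let $G$ be a linear algebraic group over a field of characteristic zero, with unipotent radical $U$ and Levi decomposition $G=U\rtimes M$. The stack $BG$ is perfect.

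\begin{cor}\label{cor:levi}
Let $X$ be a $G$-scheme such that $[X/G]$ is perfect, for example a quasi-projective scheme with a $G$-linearized ample line bundle. For every homotopy invariant $E$ of $\Perf([X/G])$-linear $\infty$-categories, restriction is an equivalence $E([X/G])\simeq E([X/M])$. In particular, $\KH([X/G])\simeq\KH(X)$ if $G$ is unipotent.
\end{cor}
\begin{proof}
Let $(U_s)$ be the lower central series of $U$, and put $G_s=U_s\rtimes M$. The quotient $G_s/G_{s+1}=U_s/U_{s+1}$ is a vector space, on which $M$ acts linearly and $U_s$ acts by translations. Thus $[X/G_{s+1}]\to[X/G_s]$ is a torsor under a vector bundle, and Theorem \ref{thm:stacks} applies.
\end{proof}

Let $\cU_G\colon\Cat_{\Perf(BG)}\to\Mot^{\Aone}_{BG}$ be the universal finitary homotopy invariant with values in a presentable stable $\infty$-category. Its target is the $\Aone$-localization of the $\infty$-category of localizing motives of \cite{HSS}.

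\begin{cor}\label{cor:motives}
Base change is an equivalence $\Mot^{\Aone}_{BG}\simeq\Mot^{\Aone}_{BM}$.
\end{cor}
\begin{proof}
Let $f\colon BM\to BG$ and $g\colon BG\to BM$ be induced by the inclusion and the projection. The base change functors $f^*$ and $g^*$ on linear $\infty$-categories descend to motives, and $f^*g^*\simeq\id$.

Let $f_*$ be restriction of scalars. By Corollary \ref{cor:levi}, applied to the point and to $\cU_G(\cC\otimes_{\Perf(BG)}-)$, the unit $\cC\to f_*f^*\cC$ is inverted by $\cU_G$. Using this for $\cC$ and for $g^*f^*\cC$, we obtain natural equivalences
$$\cU_G(\cC)\xrightarrow{\ \simeq\ }\cU_G(f_*f^*\cC)\xleftarrow{\ \simeq\ }\cU_G(g^*f^*\cC).$$
By the universal property of $\cU_G$, the functor $g^*f^*$ induces the identity on motives.
\end{proof}

\section{Crossed products by Lie algebras}\label{sec:derivations}
In this section we prove Theorem \ref{thm:rings}. We begin with a single derivation. The point is that it makes $\Perf(R)$ linear over the representations of $\Ga$, in such a way that the universal torsor becomes $R[t;\delta]$.

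\begin{lm}\label{lm:action}
Let $k$ be a commutative ring and $H=\Ga$. A $k$-linear derivation $\delta$ of a $k$-algebra $R$ determines a $\cV$-linear structure on $\Perf(R)$, extending its $k$-linear structure. For this structure, the functor $\Perf(R)\to\Perf(R)\otimes_\cV\cV_A$ is extension of scalars $\Perf(R)\to\Perf(R[t;\delta])$.
\end{lm}
\begin{proof}
Let $V$ be a representation of $\Ga$, and write the action of a point $b$ as $v\mapsto\sum_s b^sv_{(s)}$. The axioms say that $v_{(0)}=v$ and $(v_{(s)})_{(s')}=\binom{s+s'}{s}v_{(s+s')}$. Give $\widetilde V=R\otimes_kV$ the evident left $R$-module structure, and set
$$(r\otimes v)\cdot r'=\sum_s r\,\delta^s(r')\otimes v_{(s)}.$$
By the Leibniz rule, this makes $\widetilde V$ an $R$-bimodule. The formula
$$(r\otimes v)\otimes(1\otimes v')\mapsto r\otimes v\otimes v'$$
defines an associative and unital isomorphism of bimodules $\widetilde V\otimes_R\widetilde{V'}\cong\widetilde{V\otimes V'}$.

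Thus $V\mapsto\widetilde V$ is an exact monoidal functor from $\Rep(\Ga)$ to the bimodules which are projective as left modules. By Construction \ref{cons:base}, it extends to an action of $\Ind(\cV)$ on the derived $\infty$-category $D(R)$ of right modules. Objects of $\cV$ are dualizable, so they preserve $\Perf(R)$. Trivial representations act by tensoring over $k$.

For $V=A$ we have $(t^n)_{(s)}=\binom ns t^{n-s}$. The algebra $\widetilde A$ is therefore free as a left $R$-module on the powers of $t$, with $tr=rt+\delta(r)$. In other words, $\widetilde A=R[t;\delta]$. So the $A$-modules in $D(R)$ form $D(R[t;\delta])$, and we pass to compact objects.
\end{proof}

Combining this with Theorem \ref{thm:universal}(1), we find:

\begin{cor}\label{cor:ore}
Let $k$ be a commutative $\Q$-algebra and $\delta$ a $k$-linear derivation of a $k$-algebra $R$. Then $E(R)\simeq E(R[t;\delta])$ for every homotopy invariant $E$ of $k$-linear $\infty$-categories. \qed
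\end{cor}

\begin{proof}[Proof of (2) in Theorem \ref{thm:rings}]
Let $k\subset\Q$ be obtained from $\Z$ by inverting the primes which are invertible in $R$. Then $\delta$ is $k$-linear, and the first assertion follows from Lemma \ref{lm:action} and Theorem \ref{thm:universal}(2) for $E=\KH$. If $n$ is invertible in $R$, it therefore acts invertibly on the cofiber. The second assertion follows, since $K/n\simeq\KH/n$ on $\Z[1/n]$-algebras.
\end{proof}

\begin{ex}\label{ex:charp}
Let $R=\F_p[x]/x^p$ and $\delta=d/dx$. The ring $R[t;\delta]$ acts on $\F_p[t]$, with $x$ acting by $-d/dt$. This identifies it with the matrix algebra $\operatorname{End}_{\F_p[t^p]}(\F_p[t])\cong M_p(\F_p[t^p])$. Since $\KH$ of rings is nil-invariant \cite{Wei}, the map $\KH_0(R)\to\KH_0(R[t;\delta])$ is multiplication by $p$ on $\Z$.
\end{ex}

Call a ring extension a \emph{tower} if it is a finite composite of extensions $B\subset B[t;\delta]$, with $k$-linear derivations. If $\fg$ is solvable, then $R\subset R\rtimes\fg$ is a tower, and Corollary \ref{cor:ore} applies. For general $\fg$, we show that this becomes true locally on the flag variety.

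\begin{proof}[Proof of (1) in Theorem \ref{thm:rings}]
Put $C=R\rtimes\fg$. Let $X$ be the variety of Borel subalgebras of the semisimple quotient $\fg/\mathrm{rad}(\fg)$. It is smooth and projective over $k$, with $R\Gamma(X,\cO_X)\simeq k$, and $\fg$ acts on it by vector fields. For an affine open $U\subset X$, set
$$\cR(U)=R\otimes_k\cO(U),\qquad\cA(U)=\cR(U)\rtimes\fg,$$
where $\fg$ acts diagonally. By the Poincar\'e--Birkhoff--Witt theorem, multiplication gives isomorphisms
\begin{equation}\label{eq:pbw}
C\otimes_k\cO(U)\cong\cA(U)\cong\cO(U)\otimes_kC.
\end{equation}
The first one shows that $\cA$, like $\cR$, is a quasi-coherent ring in the sense of Definition \ref{defn:qc}.

\textbf{The local statement.} The subspace $\cO(U)\otimes\fg\subset\cA(U)$ is closed under commutators, and its elements normalize $\cR(U)$. The map $\cO_X\otimes\fg\to T_X$ is surjective and preserves brackets. Its kernel $\fb$ is a bundle of solvable Lie algebras: its fibers are the preimages in $\fg$ of the Borel subalgebras. The subquotients of the derived series of $\fb$ are vector bundles. Indeed, over an algebraic closure of $k$ they are coherent sheaves which are equivariant for the simply connected group of a Levi subalgebra of $\fg$, and this group acts transitively on $X$.

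On a small enough $U$, we may thus choose a basis $\xi_1,\dots,\xi_d$ of $\cO(U)\otimes\fg$ as follows. First take a basis of $\fb(U)$ adapted to the derived series, starting from its smallest term. Then add lifts of the commuting vector fields attached to a system of \'etale coordinates. By construction,
\begin{equation}\label{eq:flag}
[\xi_s,\xi_r]\in\sum_{m<s}\cO(U)\,\xi_m\qquad\text{for }r<s.
\end{equation}
The associated graded ring of $\cA(U)$ is the polynomial ring over $\cR(U)$ on the symbols of the $\xi_s$. So the ordered monomials in the $\xi_s$ form a basis of $\cA(U)$ as a left $\cR(U)$-module.

Let $\cA_s$ be the span of the monomials in $\xi_1,\dots,\xi_s$. Suppose inductively that $\cA_{s-1}$ is a subring. By \eqref{eq:flag} it is stable under $[\xi_s,-]$. Hence $\cA_s$ is a subring, and it is the differential polynomial ring over $\cA_{s-1}$ for this derivation. Thus $\cR(U)\subset\cA(U)$ is a tower, and Corollary \ref{cor:ore} gives $E(\cR(U))\simeq E(\cA(U))$. The same basis works on every affine open subset of $U$. By Lemma \ref{lm:descent}, extension of scalars is therefore an equivalence
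$$\beta\colon E(\Perf(X,\cR))\to E(\Perf(X,\cA)).$$

\textbf{Pushing forward to the point.} The maps $C\to\cA(U)$ define a functor $f^*\colon D(C)\to D(X,\cA)$. It sends $C$ to the compact object $\cA$, and its right adjoint $f_*$ is given by derived global sections. For $\mathcal F\in\Perf(X)$, the second isomorphism in \eqref{eq:pbw} gives
$$f_*(\mathcal F\otimes_{\cO_X}\cA)\simeq R\Gamma(X,\mathcal F)\otimes_kC.$$
The objects $\mathcal F\otimes_{\cO_X}\cA$ generate $\Perf(X,\cA)$, so $f_*$ preserves compact objects. Taking $\mathcal F=\cO_X$ shows that $f_*f^*\simeq\id$ on $\Perf(C)$.

The same holds with $R$ and $\cR$ in place of $C$ and $\cA$. The functors $f^*$ commute with extension of scalars. So do the functors $f_*$, since by the displayed formula the comparison map is an equivalence on generators. Writing $\alpha\colon E(R)\to E(C)$ for the map in the theorem, we thus have
$$\beta\circ E(f^*)\simeq E(f^*)\circ\alpha,\qquad\alpha\circ E(f_*)\simeq E(f_*)\circ\beta.$$
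It follows that $E(f_*)\circ\beta^{-1}\circ E(f^*)$ is inverse to $\alpha$.
\end{proof}

As $E$ is arbitrary, Quillen's computations for enveloping algebras and for differential operators now hold with coefficients in any $\infty$-category:

\begin{cor}
Let $k$ be a field of characteristic zero, $E$ a homotopy invariant of $k$-linear $\infty$-categories, and $\cC$ such an $\infty$-category. For every finite-dimensional Lie algebra $\fg$ and every smooth separated $k$-scheme $X$ of finite type, extension of scalars gives equivalences
$$E(\cC)\simeq E(\cC\otimes_k\Perf(U(\fg))),\qquad E(\cC\otimes_k\Perf(X))\simeq E(\cC\otimes_k\Perf(X,\cD_X)).$$
\end{cor}
\begin{proof}
Replace $E$ by $E(\cC\otimes_k-)$. The first equivalence is then Theorem \ref{thm:rings}(1) for $R=k$. For the second, $\cO(U)\subset\cD_X(U)$ is a tower whenever the affine open $U$ has \'etale coordinates. We conclude by Corollary \ref{cor:ore} and Lemma \ref{lm:descent}.
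\end{proof}

\begin{rmk}
The proof of Theorem \ref{thm:rings}(1) uses that $\fg$ acts transitively on a projective variety with solvable stabilizers. We do not know whether the theorem extends to all infinite-dimensional Lie algebras, or to all Lie algebroids.
\end{rmk}

\appendix
\section{Zariski descent for quasi-coherent rings}\label{app:descent}
In this appendix we check that the Mayer--Vietoris argument of Thomason--Trobaugh \cite{TT} applies to sheaves of rings in which the functions are not central. Let $X$ be a separated scheme of finite type over a field $k$.

\begin{defn}\label{defn:qc}
A \emph{quasi-coherent ring} on $X$ is a presheaf $\cA$ of associative $k$-algebras on the affine opens of $X$, with a map of $k$-algebras $\cO_X\to\cA$, such that multiplication
$$\cA(U)\otimes_{\cO(U)}\cO(U')\to\cA(U')$$
is an isomorphism for all affine opens $U'\subset U$. For an open $Y\subset X$, we let $D(Y,\cA)$ be the limit of the $\infty$-categories $D(\cA(U))$ of right modules over the affine opens $U\subset Y$. We write $\Perf(Y,\cA)$ for its compact objects.
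\end{defn}

The condition says that the forgetful functors $D(\cA(U))\to D(\cO(U))$ commute with restriction, as their left adjoints always do. We obtain an adjunction
$$-\otimes_{\cO_Y}\cA\colon\Dqc(Y)\rightleftarrows D(Y,\cA)$$
in which both functors commute with restriction to opens. The right adjoint is conservative and preserves colimits. Hence the objects $\mathcal F\otimes_{\cO_Y}\cA$, for $\mathcal F\in\Perf(Y)$, are compact generators.

\begin{lm}\label{lm:descent}
Let $\cA\to\cB$ be a map of quasi-coherent rings on $X$, and $E$ a localizing invariant of $k$-linear $\infty$-categories. Suppose that $X$ has a finite affine open cover such that $E(\cA(U))\to E(\cB(U))$ is an equivalence whenever $U$ is an intersection of one or more of its members. Then $E(\Perf(X,\cA))\to E(\Perf(X,\cB))$ is an equivalence.
\end{lm}
\begin{proof}
By induction on the size of the cover, it suffices to show that $Y\mapsto E(\Perf(Y,\cA))$ sends the square attached to a union $Y=Y_1\cup Y_2$ to a pullback square.

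Let $v\colon Y'\to Y$ be an open immersion. Passing to right adjoints in the compatibility of $v^*$ with $-\otimes\cA$, we see that $v_*$ commutes with the forgetful functors. Thus the unit and counit of $v^*\dashv v_*$ can be computed in $\Dqc$. In particular, $v_*$ is fully faithful.

The kernel of restriction to $Y_1$ consists of the objects supported on $Y\setminus Y_1$. The corresponding subcategory of $\Dqc(Y)$ is generated by perfect complexes \cite{TT}. By adjunction, the kernel is generated by the compact objects $\mathcal F\otimes_{\cO_Y}\cA$, with $\mathcal F$ perfect and supported on $Y\setminus Y_1$. By the localization theorem for compact objects \cite{Nee}, we obtain a Karoubi sequence
$$\Perf(Y\text{ on }Y\setminus Y_1,\cA)\to\Perf(Y,\cA)\to\Perf(Y_1,\cA).$$
It maps to the analogous sequence for $Y_1\cap Y_2\subset Y_2$. On the left-hand terms this map is an equivalence: restriction to $Y_2$ and pushforward are mutually inverse on objects supported on $Y\setminus Y_1$, since this holds in $\Dqc$. Applying $E$ gives the required pullback square.
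\end{proof}

\end{document}
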